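\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Stress}{\mathcal S}

\title{The cases of equality in Adin's lower bound theorem for Cohen--Macaulay complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adin proved that if $\Z/p\Z$, with $p$ prime, acts freely on a Cohen--Macaulay complex of dimension $m(p-1)-1$, then the $h$-polynomial of the complex is coefficientwise at least $(1+t+\cdots+t^{p-1})^m$. We determine the cases of equality. Equality in one positive degree forces equality in all higher degrees. For $p=2$ this was conjectured by Stanley and proved by Novik and Zheng. Below the top degree, equality holds exactly when the complex contains a join of $m$ simplex boundaries that carries the homology of the links of all sufficiently small faces. As a consequence, the only groups whose free actions can attain the bound in a positive degree below the top are the cyclic $p$-groups and, for $p=2$, the generalized quaternion groups.
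\end{abstract}

\section{Introduction}
A free group action forces a Cohen--Macaulay simplicial complex to have many faces. The subject of this note is the complexes for which the resulting inequalities are tight.

The first theorem of this kind is due to B\'ar\'any and Lov\'asz \cite{BL}: a centrally symmetric simplicial $d$-polytope has at least $2^d$ facets. Stanley \cite{Stanley87} refined it to a bound on each $h$-number, valid for all centrally symmetric Cohen--Macaulay (CM) complexes. Adin \cite{AdinThesis,Adin94,Adin95} then replaced the involution by a symmetry of larger order, and Sawaske \cite{Sawaske} extended the bounds of Stanley and Adin to Buchsbaum complexes.

An action of a finite group on a simplicial complex is \emph{free} if no element other than the identity maps a nonempty face to itself. Fix a prime $p$ and a positive integer $m$, put $d=m(p-1)$, and define $c_0,\ldots,c_d$ by
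\[
\sum_{i=0}^d c_it^i=(1+t+\cdots+t^{p-1})^m .
\]
The following result is Stanley's for $p=2$, where $c_i=\binom di$, and Adin's in general.

\begin{theorem}\label{thm:adin}
If $\Z/p\Z$ acts freely on a $(d-1)$-dimensional CM complex $\Delta$, then $h_i(\Delta)\geq c_i$ for all $0\leq i\leq d$.
\end{theorem}

\noindent All of these inequalities are equalities for the join of $m$ boundaries of $(p-1)$-simplices, with the vertices of each simplex permuted cyclically.

For $p=2$, Stanley \cite[Conjecture 3.5]{Stanley87} conjectured that equality for one $i\geq1$ implies equality for every $j\geq i$, and he proved this when $j$ or $j-i$ is even. Novik and Zheng \cite{NZ} proved the conjecture. They also showed that equality for some $1\leq i<d$ forces $\Delta$ to contain the boundary of a $d$-dimensional cross-polytope. Equality in the related bound on $g_2$ is treated in \cite{KNNZ,ShiWang}. All of these results concern involutions, and they leave the following problem.

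\begin{problem}\label{prob:equality}
For an arbitrary prime $p$, does $h_i(\Delta)=c_i$ with $i\geq 1$ imply $h_j(\Delta)=c_j$ for all $j\geq i$? Which complexes satisfy $h_i(\Delta)=c_i$?
\end{problem}

By restriction to a subgroup, Theorem \ref{thm:adin} applies to free actions of every group whose order is divisible by $p$. This raises a second question.

\begin{problem}\label{prob:groups}
Which finite groups of order divisible by $p$ act freely on a $(d-1)$-dimensional CM complex with $h_i=c_i$ for some $1\leq i<d$?
\end{problem}

We solve both problems in Section 3; see Theorem \ref{thm:main} and Corollary \ref{cor:groups}. The tool is Lee's theory of stresses \cite{Lee}. We use two techniques that Novik and Zheng \cite{NZ} applied to involutions. One is to express equality as the invariance of all stresses of a given degree. The other is to produce a new stress by multiplying a second derivative of a stress by an invariant linear form. Their argument also relies on the facts that a vertex is never adjacent to its image and that the relevant stresses are squarefree. For odd $p$ both facts fail, already for the join above. We work instead with eigenvectors of a generator of the group, which treats all primes at once.

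\section{Laying the groundwork}
This section fixes notation and restates equality in Theorem \ref{thm:adin} in terms of stresses. Our general reference is \cite{Stanley96}.

Let $\Delta$ be a finite simplicial complex of dimension $d-1$ with vertex set $V$. The \emph{link} of a face $\sigma$ is $\lk_\Delta\sigma=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Delta\}$. The $h$-numbers are given by
\[
\sum_{i=0}^dh_i(\Delta)t^i=\sum_{\sigma\in\Delta}t^{|\sigma|}(1-t)^{d-|\sigma|}.
\]
For a finite set $O$, we write $\partial O$ for the complex of proper subsets of $O$. The join of complexes is denoted by $*$.

Homology is reduced and has complex coefficients. The complex $\Delta$ is \emph{CM} if, for every face $\sigma$ including the empty one, the homology of $\lk_\Delta\sigma$ vanishes below degree $d-|\sigma|-1$. By the universal coefficient theorem, a complex that is Cohen--Macaulay over any field is CM in this sense. Put
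\[
\beta_\Delta(\sigma)=\dim\widetilde H_{d-|\sigma|-1}(\lk_\Delta\sigma).
\]
For a CM complex, Stanley's reciprocity formula \cite[Theorem II.7.1]{Stanley96} reads
\begin{equation}\label{eq:reciprocity}
\sum_{j=0}^d h_{d-j}(\Delta)t^j=\sum_{\sigma\in\Delta}\beta_\Delta(\sigma)\,t^{|\sigma|}(1-t)^{d-|\sigma|}.
\end{equation}
In particular, $h_d(\Delta)=\dim\widetilde H_{d-1}(\Delta)$.

Let $\CC[X]=\CC[x_v:v\in V]$. We say that a polynomial is \emph{supported on $\Delta$} if, for each of its monomials, the vertices that occur in the monomial form a face. The monomials that are not supported on $\Delta$ span an ideal $I_\Delta$, and $\CC[\Delta]=\CC[X]/I_\Delta$ is the \emph{Stanley--Reisner ring}. A sequence $\Theta$ of $d$ linear forms is a \emph{linear system of parameters} (l.s.o.p.) if $\CC[\Delta]/(\Theta)$ is finite-dimensional. By the criterion of Kind and Kleinschmidt \cite[Lemma III.2.4]{Stanley96}, this happens exactly when, for every facet $F$, the columns of the coefficient matrix of $\Theta$ indexed by $F$ are linearly independent. If $\Delta$ is CM, then every l.s.o.p.\ is a regular sequence on $\CC[\Delta]$, and the degree $i$ part of $\CC[\Delta]/(\Theta)$ has dimension $h_i(\Delta)$.

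Write $\partial_v=\partial/\partial x_v$, and let $\partial_\theta=\sum_va_v\partial_v$ for a linear form $\theta=\sum_va_vx_v$. Given any sequence $\Theta$ of linear forms, an \emph{$i$-stress} is a homogeneous polynomial $w$ of degree $i$ that is supported on $\Delta$ and satisfies $\partial_\theta w=0$ for all $\theta\in\Theta$. The $i$-stresses form a vector space $\Stress(\Delta,\Theta)_i$, and each $\partial_v$ maps it to $\Stress(\Delta,\Theta)_{i-1}$. This space is the annihilator of $(I_\Delta+(\Theta))_i$ under the nondegenerate bilinear pairing $\langle f,w\rangle=f(\partial)w$ on $\CC[X]_i$. It is therefore dual to $(\CC[\Delta]/(\Theta))_i$.

An automorphism $g$ of $\Delta$ acts on $\CC[X]$ by $gx_v=x_{gv}$. It preserves the pairing and satisfies
\begin{equation}\label{eq:derivative}
g(\partial_vw)=\partial_{gv}(gw).
\end{equation}
If $g$ preserves the span of $\Theta$, then it acts on the stress spaces, and the duality above is equivariant.

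The next two lemmas are the character argument of Stanley and Adin. We include proofs for completeness. Let $\zeta$ be a primitive $p$th root of unity.

\begin{lemma}\label{lem:lsop}
Let $\Z/p\Z=\langle g\rangle$ act freely on a complex $\Delta$ of dimension $d-1$, where $d=m(p-1)$. Then $\Delta$ has an l.s.o.p.\ consisting of eigenvectors of $g$, in which each of the eigenvalues $\zeta,\ldots,\zeta^{p-1}$ occurs $m$ times.
\end{lemma}
\begin{proof}
Let $O_1,\ldots,O_n$ be the orbits of vertices, and choose $v_k\in O_k$. For $1\leq j\leq d$, let $e(j)\in\{1,\ldots,p-1\}$ be congruent to $j$ modulo $p-1$. Given scalars $a_{jk}$, put
\[
\theta_j=\sum_{k=1}^na_{jk}\sum_{s=0}^{p-1}\zeta^{s\,e(j)}x_{g^sv_k}.
\]
Then $g\theta_j=\zeta^{-e(j)}\theta_j$. The Kind--Kleinschmidt condition at a facet $F$ is Zariski open in the $a_{jk}$, so it is enough to satisfy it for one facet at a time.

Since the action is free, no orbit is a face, and $|F\cap O_k|\leq p-1$. Choose pairwise disjoint intervals $J_k\subseteq\{1,\ldots,d\}$ with $|J_k|=|F\cap O_k|$. Let $a_{jk}=1$ for $j\in J_k$, and $a_{jk}=0$ otherwise. The submatrix with rows $\bigcup_kJ_k$ and columns $F$ is block diagonal. The function $e$ is injective on each $J_k$, so each block is a square submatrix of $(\zeta^{rs})_{0\leq r,s<p}$. By Chebotar\"ev's theorem (see \cite{SL}), every such submatrix is nonsingular when $p$ is prime.
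\end{proof}

\begin{lemma}\label{lem:invariant}
In the setting of Lemma \ref{lem:lsop}, assume that $\Delta$ is CM, and let $\Theta$ be an l.s.o.p.\ as in that lemma. Then $h_i(\Delta)=c_i$ if and only if $g$ fixes every element of $\Stress(\Delta,\Theta)_i$.
\end{lemma}
\begin{proof}
Let $A=\CC[\Delta]/(\Theta)$ and $1\leq s<p$. The element $g^s$ permutes the monomial basis of $\CC[\Delta]$, and by freeness it fixes only the monomial $1$. Its graded trace on $\CC[\Delta]$ is thus $1$. The Koszul complex of $\Theta$ is an equivariant resolution of $A$, so
\[
\sum_i\tr(g^s\mid A_i)\,t^i=\prod_{r=1}^{p-1}(1-\zeta^{rs}t)^m=\sum_ic_it^i.
\]
Averaging over the group shows that the fixed subspace of $A_i$ has dimension $(h_i(\Delta)+(p-1)c_i)/p$. The same holds for the dual representation $\Stress(\Delta,\Theta)_i$. Its fixed subspace therefore has codimension $\frac{p-1}{p}(h_i(\Delta)-c_i)$.
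\end{proof}

\section{Solution of the problems}
We first prove Theorem \ref{thm:stress}, which concerns an arbitrary automorphism $g$ of an arbitrary complex $\Delta$. Freeness and the CM property enter only afterwards. Let $O_1,\ldots,O_n$ be the orbits of $g$ on $V$, and let
\[
y_k=\sum_{v\in O_k}x_v\qquad(1\leq k\leq n).
\]

Two lemmas are needed. The first compares the derivatives of an eigenvector along an orbit.

\begin{lemma}\label{lem:eigen}
Let $w\in\CC[X]$ satisfy $gw=\lambda w$, where $\lambda\neq0$. Suppose that $g$ fixes $\partial_vw$ for every $v\in V$. Then, for all $u,v\in V$,
\[
\partial_{gv}w=\lambda^{-1}\partial_vw
\qquad\text{and}\qquad
g(\partial_u\partial_vw)=\lambda^{-1}\partial_u\partial_vw.
\]
If $\lambda=1$, then $w$ is a polynomial in $y_1,\ldots,y_n$.
\end{lemma}
\begin{proof}
By \eqref{eq:derivative}, $\partial_vw=g(\partial_vw)=\lambda\,\partial_{gv}w$, which is the first identity. Since derivatives commute, applying it twice gives
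\[
g(\partial_u\partial_vw)=\lambda\,\partial_{gu}\partial_{gv}w=\lambda\cdot\lambda^{-2}\,\partial_u\partial_vw.
\]
If $\lambda=1$, then $w$ is annihilated by all the operators $\partial_v-\partial_{gv}$. The corresponding directions in $\CC^V$ span the common kernel of $y_1,\ldots,y_n$, so $w$ is a polynomial in these forms.
\end{proof}

The second lemma turns such a relation into a new stress.

\begin{lemma}\label{lem:multiply}
Let $\Theta$ be a sequence of linear forms, each an eigenvector of $g$ with eigenvalue different from $1$. Let $i\geq1$ and $w\in\Stress(\Delta,\Theta)_{i+1}$. Suppose that, for some $\lambda\neq0$, we have $\partial_{gv}w=\lambda^{-1}\partial_vw$ for all $v\in V$. Then $y_k\,\partial_u\partial_vw$ is an $i$-stress for all $u\in O_k$ and $v\in V$.
\end{lemma}
\begin{proof}
Put $q=\partial_u\partial_vw$. Let $\mu$ be a monomial of $q$, and let $u'\in O_k$. By hypothesis, $\partial_{u'}\partial_vw$ is a nonzero scalar multiple of $q$. Hence $x_{u'}x_v\mu$ is a monomial of $w$, and its divisor $x_{u'}\mu$ is supported on $\Delta$. This shows that $y_kq$ is supported on $\Delta$.

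Now let $\theta\in\Theta$ have eigenvalue $\xi\neq1$. Then
\[
\langle\theta,y_k\rangle=\langle g\theta,gy_k\rangle=\xi\langle\theta,y_k\rangle,
\]
so $\partial_\theta y_k=0$. Also $\partial_\theta q=0$, because $q$ is a stress. The product rule gives $\partial_\theta(y_kq)=0$.
\end{proof}

Together, the lemmas show that invariance passes from each degree to the next.

\begin{theorem}\label{thm:stress}
Let $g$ be an automorphism of a simplicial complex $\Delta$. Let $\Theta$ be a sequence of linear forms, each an eigenvector of $g$ with eigenvalue different from $1$. Suppose that $g$ fixes every $i$-stress, for some $i\geq1$. Then for every $j>i$, each $j$-stress is a polynomial in $y_1,\ldots,y_n$. In particular, it is fixed by $g$.
\end{theorem}
\begin{proof}
By induction, we may assume that $j=i+1$. Since $g$ has finite order, $\Stress(\Delta,\Theta)_{i+1}$ is spanned by eigenvectors of $g$. Let $w\neq0$ be one of them, with eigenvalue $\lambda$. Its first derivatives are $i$-stresses, so they are fixed by $g$, and Lemma \ref{lem:eigen} applies.

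As $\deg w\geq2$, there are vertices $u$ and $v$, possibly equal, for which $q=\partial_u\partial_vw$ is nonzero. Let $O_k$ be the orbit of $u$. By Lemma \ref{lem:multiply}, $y_kq$ is an $i$-stress, and so it is fixed by $g$. By Lemma \ref{lem:eigen}, we also have $g(y_kq)=\lambda^{-1}y_kq$. The product is taken in the polynomial ring, so $y_kq\neq0$. Therefore $\lambda=1$, and the last assertion of Lemma \ref{lem:eigen} finishes the proof.
\end{proof}

We can now answer Problem \ref{prob:equality}. The case $i=d$ needs no discussion: by \eqref{eq:reciprocity}, $h_d(\Delta)=c_d$ says only that $\Delta$ has the homology of a $(d-1)$-sphere.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $d=m(p-1)$, and let $\Z/p\Z$ act freely on a $(d-1)$-dimensional CM complex $\Delta$. For $1\leq i<d$, the following are equivalent.
\begin{enumerate}
\item $h_i(\Delta)=c_i$.
\item $h_j(\Delta)=c_j$ for all $i\leq j\leq d$.
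\item There are $m$ orbits of vertices $O_1,\ldots,O_m$ such that $\Gamma=\partial O_1*\cdots*\partial O_m$ is a subcomplex of $\Delta$, and every face $\sigma\in\Delta$ with $|\sigma|\leq d-i$ satisfies
\[
\beta_\Delta(\sigma)=\begin{cases}1&\text{if }\sigma\in\Gamma,\\0&\text{if }\sigma\notin\Gamma.\end{cases}
\]
\end{enumerate}
When these conditions hold, $\Gamma$ is unique and is preserved by every automorphism of $\Delta$.
\end{theorem}
\begin{proof}
Choose $\Theta$ as in Lemma \ref{lem:lsop}. If (1) holds, then all $i$-stresses are invariant by Lemma \ref{lem:invariant}. By Theorem \ref{thm:stress}, so are all stresses of higher degree, and Lemma \ref{lem:invariant} gives (2). Clearly (2) implies (1).

Assume (1) and (2); we construct $\Gamma$. Since $h_d(\Delta)=c_d=1$, there is a nonzero $d$-stress $w$. Since $d>i$, Theorem \ref{thm:stress} shows that $w$ is a polynomial in $y_1,\ldots,y_n$. Let $\prod_ky_k^{a_k}$ occur in it with nonzero coefficient. The expansion of this product contains every monomial that has degree $a_k$ in the variables of $O_k$ for all $k$. No other product of the $y_k$ contains any of these monomials. They all therefore occur in $w$, and so they are supported on $\Delta$. As no orbit is a face, it follows that $a_k\leq p-1$ for all $k$, and that
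\[
\Gamma=\{\sigma\subseteq V:\ |\sigma\cap O_k|\leq a_k\text{ for all }k\}
\]
is a subcomplex of $\Delta$. It has dimension $\sum_ka_k-1=d-1$. It is a join of skeleta of simplices, so
\[
\dim\widetilde H_{d-1}(\Gamma)=\prod_k\binom{p-1}{a_k}.
\]
The top homology of $\Gamma$ injects into that of $\Delta$, which has dimension $h_d(\Delta)=1$. Thus each $a_k$ is $0$ or $p-1$. After renumbering the orbits, $\Gamma=\partial O_1*\cdots*\partial O_m$.

It remains to show that, given a subcomplex $\Gamma$ of this form, (2) is equivalent to the condition on links in (3). The complex $\Gamma$ is a $(d-1)$-sphere with $h$-numbers $c_j$, and $\beta_\Gamma(\sigma)=1$ for all $\sigma\in\Gamma$. Put $b(\sigma)=\beta_\Delta(\sigma)-1$ for $\sigma\in\Gamma$, and $b(\sigma)=\beta_\Delta(\sigma)$ for $\sigma\in\Delta\setminus\Gamma$. These numbers are nonnegative, because for $\sigma\in\Gamma$ the top homology of $\lk_\Gamma\sigma$ injects into that of $\lk_\Delta\sigma$. Subtracting \eqref{eq:reciprocity} for $\Gamma$ from \eqref{eq:reciprocity} for $\Delta$ gives
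\[
\sum_{j=0}^d\bigl(h_{d-j}(\Delta)-c_{d-j}\bigr)t^j=\sum_{\sigma\in\Delta}b(\sigma)\,t^{|\sigma|}(1-t)^{d-|\sigma|}.
\]
Condition (2) says that the left side is divisible by $t^{d-i+1}$. The terms of lowest degree on the right cannot cancel. Hence the right side is divisible by $t^{d-i+1}$ exactly when $b(\sigma)=0$ for all $|\sigma|\leq d-i$. This proves that (2) and (3) are equivalent.

Finally, under (3) the space of $(d-1)$-cycles of $\Delta$ is spanned by the fundamental cycle of $\Gamma$. The facets of $\Gamma$ form the support of this cycle, which gives the last assertion.
\end{proof}

For $p=2$, the equivalence of (1) and (2) and the existence of $\Gamma$ are the results of \cite{NZ}.

Every $1\leq i<d$ occurs as the least positive degree of equality. For $i=1$, take $\Delta=\Gamma$. For $i\geq2$, let $B$ be the $(d-2)$-ball formed by $i-1$ ridges of one facet of $\Gamma$. Attach to $\Gamma$ cones over the $p$ translates of $B$, using a new orbit of $p$ apexes. The result is a shellable complex with a free action, and its $h$-polynomial is $\sum_jc_jt^j+p(t+\cdots+t^{i-1})$.

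Because $\Gamma$ is preserved by all automorphisms, it also restricts the groups that can act. This answers Problem \ref{prob:groups}.

\begin{corollary}\label{cor:groups}
Let $G$ be a finite group, let $p$ be a prime dividing $|G|$, and let $d=m(p-1)\geq2$. The following are equivalent.
\begin{enumerate}
\item $G$ acts freely on a $(d-1)$-dimensional CM complex with $h_i=c_i$ for some $1\leq i<d$.
\item $G$ acts freely on a $(d-1)$-dimensional CM complex with $h_i=c_i$ for all $i$.
\item $|G|$ divides $mp$, and either $G$ is a cyclic $p$-group, or $p=2$ and $G$ is a generalized quaternion $2$-group.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the classical fact that a nontrivial finite $p$-group has exactly one subgroup of order $p$ if and only if it is cyclic or generalized quaternion \cite[Section IV.4]{Brown}.

Suppose that $\Delta$ is as in (1). Choose a subgroup $C\leq G$ of order $p$, and let $\Gamma$ be the subcomplex that Theorem \ref{thm:main} gives for the action of $C$. Then $G$ preserves $\Gamma$ and acts freely on its $mp$ vertices, so $|G|$ divides $mp$. Let $H\leq G$ be any subgroup of prime order, and let $v$ be a vertex of $\Gamma$. By freeness, $Hv$ is not a face of $\Gamma$. It therefore contains a minimal nonface of $\Gamma$, that is, an orbit $Cu$. Now $Cu\subseteq Hv=Hu$, and the stabilizer of $u$ is trivial, so $C\subseteq H$. Hence $H=C$. Thus $C$ is the only subgroup of $G$ of prime order. By Cauchy's theorem $G$ is a $p$-group, and (3) follows.

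Assume (3), and let $C$ be the unique subgroup of order $p$. Let $V$ be the disjoint union of $mp/|G|$ copies of $G$, with $G$ acting by left multiplication. Let $O_1,\ldots,O_m$ be the $C$-orbits in $V$. Since $C$ is normal, $G$ permutes them, and so it acts on the sphere $\partial O_1*\cdots*\partial O_m$. Every nontrivial subgroup of $G$ contains $C$. A nonempty set preserved by a nonidentity element therefore contains some $O_k$ and is not a face. So the action is free, which proves (2). Finally, (2) implies (1) because $d\geq2$.
\end{proof}

For every other group of order divisible by $p$, such as $\Z/6\Z$ or $(\Z/2\Z)^2$ when $p=2$, the inequality of Theorem \ref{thm:adin} is thus strict in each degree $1\leq i<d$. We do not determine the sharp bounds for those groups.

\end{document}
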